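\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\fa{\mathfrak a}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\js{JS}

\title{Sheaves on divisors of large degree, in any dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

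\begin{abstract}
Let $X$ be any smooth projective variety of dimension at least $3$, in any characteristic. We prove that a semistable sheaf with the Chern character of an ideal sheaf on a divisor of large degree is such an ideal sheaf, up to a twist. Moduli spaces of these sheaves are therefore projective bundles over products of Hilbert and Picard schemes of $X$. Feyzbakhsh and Thomas proved this for complex threefolds satisfying the Bayer--Macr\`i--Toda conjecture.

The degree needed for the classification depends only on $\ch_2$ and $\ch_3$, and we find the exact value of $\ch_3$ at which it first fails.
\end{abstract}

\maketitle

\section{Introduction}

A divisor $D\subset X$ containing a subscheme $Z$ gives a torsion sheaf on $X$, the cokernel
\[
I_{Z/D}\ =\ \operatorname{cok}\big(\cO_X(-D)\longrightarrow I_Z\big).
\]
One might expect many other stable sheaves of the same Chern character, such as line bundles on special divisors or sheaves of higher rank on smaller ones. Feyzbakhsh and Thomas \cite{FT} discovered that for $D$ of large degree there are none, apart from twists by numerically trivial line bundles, if $X$ is a complex threefold satisfying the conjecture of \cite{BMT}. Their proof is by wall-crossing in the derived category.

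Here we show that this is a property of all smooth projective varieties of dimension at least $3$, in every characteristic. The method is different. We project the sheaf to projective space and apply the classical Bogomolov inequality there. The restriction on the dimension is necessary, since on a surface the Jacobian of $D$ supplies many more stable sheaves.

\subsection*{Statement of results}
Let $X$ be a smooth projective variety of dimension $N\ge3$ over an algebraically closed field $\Bbbk$, with an ample class $H=c_1(\cO(1))$. We take Chern characters modulo numerical equivalence $\equiv$, and put $\deg\alpha:=\alpha\cdot H^{N-i}$ for a class $\alpha$ of codimension $i$. Consider a class
\[
v=(1,0,-\beta,v_3,\dots,v_N),\qquad d:=\deg\beta,\qquad m:=-\deg v_3,\qquad v_n:=v-\ch(\cO(-n)).
\]
We measure $\beta$ by $\|\beta\|:=\sum_j|\deg(\beta\cdot H_j)|$, where the $H_j$ are fixed ample divisors spanning $N^1(X)_\Q$. For effective $\beta$ this is comparable to $d$.

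Let $I(X,v)$ be the Hilbert scheme of subschemes $Z$ with $\ch(I_Z)=v$. Let $\js_n(v)$ be the nested Hilbert scheme of pairs $Z\subset D$, where $Z\in I(X,v)$ and $D\equiv nH$ is an effective divisor; these are the Joyce--Song pairs of \cite{FT}. Write $\Pic_0(X)$ for the scheme of numerically trivial line bundles. By a \emph{cokernel} we mean a sheaf
\[
L\otimes I_{Z/D},\qquad (Z\subset D)\in\js_n(v),\quad L\in\Pic_0(X).
\]
It has class $v_n$. Let $M_{X,H}(v_n)$ be the moduli space of Gieseker semistable sheaves in this class.

\begin{Main}\label{one}
There is a constant $C$, depending only on $(X,H)$, such that for every $v$ and every integer $n\ge C(1+\|\beta\|^2+|m|)$:
\begin{enumerate}
\item[(i)] every cokernel is slope stable, and hence Gieseker stable;
\item[(ii)] every slope semistable sheaf of class $v_n$ is a cokernel;
\item[(iii)] taking cokernels is an isomorphism of schemes $\js_n(v)\times\Pic_0(X)\to M_{X,H}(v_n)$.
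\end{enumerate}
For $n\gg0$ this makes $M_{X,H}(v_n)$ a $\PP^{\chi(v(n))-1}$-bundle over $I(X,v)\times\Pic_0(X)\times\Pic_0(X)$. When $N=3$ the above bound on $n$ is enough for this too.
\end{Main}

The bound does not involve $v_4,\dots,v_N$. So when $N\ge4$ a single $n$ works for infinitely many moduli spaces. For instance, if $n\ge C$ then for \emph{every} $k$ the moduli space of class $\ch(\cO_D)-k[\mathrm{pt}]$ is the product of $\Pic_0(X)$ with the relative Hilbert scheme of $k$ points on the universal divisor.

The dependence on $m$ can be found exactly. For an effective class $\gamma$ of codimension $2$ (possibly zero) let $m_0(\gamma)$ be the least value of $\deg\ch_3(\cO_Z)$ over subschemes $Z$ of class $\gamma$. On a threefold this records the maximal genus of a curve in the class. Let $e$ be the least degree of a subvariety of codimension $2$, and for effective $\beta$ set
\[
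m_n(\beta):=\min\big\{n\deg\gamma+m_0(\gamma)+m_0(\beta+\gamma)\ :\ \gamma\text{ effective},\ 0<\deg\gamma\le d+e\big\}.
\]

\begin{Main}\label{two}
There is a constant $C$, depending only on $(X,H)$, with the following property. Let $\beta$ be effective and $n\ge C(1+d)$. Then {\rm(i)--(iii)} hold for all $v$ with $m<m_n(\beta)$, while {\rm(ii)} fails for some $v$ with $m=m_n(\beta)$. When $N=3$, it fails for every $m\in m_n(\beta)+\Z_{\ge0}$.
\end{Main}

We do not determine the best constant $C$ for general $X$. On projective space no unspecified constant is needed.

\begin{Main}\label{three}
Let $X=\PP^N$ with its hyperplane class, suppose $I(X,v)\neq\emptyset$, and put $\rho:=m+\frac12d(d+3)$. Then {\rm(i)--(iii)} hold if
\begin{equation}\label{PN}
n\ \ge\ \max(2d+1,\ \rho+3).
\end{equation}
When $N=3$ and $n\ge4$, they hold if and only if \eqref{PN} does.
\end{Main}

In particular the exponents of $\|\beta\|$ and $m$ in Theorem \ref{one} cannot be lowered. Section \ref{related} compares these results with earlier work and records the ideas we have borrowed.

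\section{Subschemes of small degree}\label{prelim}

Put $h:=H^N$. From now on $C$ is a positive constant which may change from line to line. It depends only on $(X,H)$, as do all implied constants and the small constant $\epsilon>0$.

For a sheaf $Q$ supported in codimension $\ge2$ we write
\[
[Q]:=\ch_2(Q),\qquad d(Q):=\deg[Q],\qquad m(Q):=\deg\ch_3(Q),\qquad Q^\dagger:=\mathcal Ext^2(Q,\cO_X).
\]
Subschemes named $Z$ or $W$ have codimension $\ge2$, and $[Z],d(Z),m(Z)$ refer to $\cO_Z$. The sheaf $Q^\dagger$ is zero or pure of codimension $2$. If $Q$ is pure of codimension $2$, its higher $\mathcal Ext$ sheaves have codimension $\ge4$ by \cite[Section 1.1]{HL}, so
\begin{equation}\label{dual}
[Q^\dagger]=[Q],\qquad m(Q^\dagger)=-m(Q).
\end{equation}

We use the following results, all valid in any characteristic.
\begin{itemize}
\item A slope semistable torsion-free sheaf $G$ on a projective space of dimension $\ge2$ satisfies $\delta(G):=c_1(G)^2/\operatorname{rank}G-2\ch_2(G)\ge0$; see \cite{MR,La1}.
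\item A divisor $\xi$ on $X$ satisfies $|\xi|^2:=(\deg\xi)^2/h-\deg(\xi^2)\ge0$, with equality only if $\xi$ is numerically proportional to $H$. The scheme $\Pic_0(X)$ is projective. See \cite{Kl}.
\item The projective scheme $M_{X,H}(v_n)$ exists, and its completed local ring at a stable sheaf pro-represents the deformations of that sheaf; see \cite{La2} and \cite[Section 4.5]{HL}.
\end{itemize}

Lemma \ref{basic}, Theorem \ref{structure} and Proposition \ref{vanish} are unaffected by replacing $(H,n)$ with $(aH,n/a)$. So for these three results \emph{we take $H$ very ample and allow $n\in\Q$}.

\begin{Lem}\label{basic}
\begin{enumerate}
\item[(a)] Every $Z$ satisfies $m(Z)\ge-Cd(Z)^2$.
\item[(b)] Every effective class $\gamma$ is $[Z]$ for some $Z$ with $m(Z)\le C(\deg\gamma)^2$.
\item[(c)] Let $M$ be a line bundle of class $tH$ or $tH-K_X$, with $t\ge C(1+d(Z))$. Then $\Ext^{\le1}(I_Z,M^{-1})=0$, both on $X$ and on its general linear sections of dimension $\ge2$. If $Z$ is pure of codimension $2$ then $H^0(I_Z\otimes M)\ne0$.
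\item[(d)] Let $Y$ be a linear section of $X$ and $\fa\subset H^0(\cO_Y(j))$ a subspace of codimension $l<j^2/2$. Then the base scheme of $\fa$ has dimension $\le1$, and its one-dimensional part has degree $\le2l/j$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Gamma$ be a Cohen--Macaulay curve of degree $w$ in projective space. A general hyperplane section has length $w$, so imposes at least $\min(i+1,w)$ conditions on forms of degree $i$. Summing over $i$ shows that $\Gamma$ imposes at least $\frac12j\min(j,w)$ conditions on forms of degree $j$, and that
\begin{equation}\label{genus}
h^1(\cO_\Gamma)\ \le\ \tfrac12(w-1)(w-2).
\end{equation}
The first bound gives (d), since a surface contains curves of arbitrarily large degree.

For (a) we may assume $Z$ is pure of codimension $2$, as passing to its pure part does not increase $m(Z)$. Its general curve section $\Gamma$ has $\chi(\cO_\Gamma)=m(Z)+O(d(Z))$, so \eqref{genus} applies.

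For (b) we add one subvariety $W$ of codimension $2$ at a time. A general curve section of $W$ is reduced, so $m(W)\le Cd(W)$. Given $Z$, let $k\le d(Z)$ be the order of vanishing of $I_Z$ along $W$. Taking $k$-jets gives a non-zero map $I_Z\to\operatorname{Sym}^k\Omega_X|_W$. Fix $a>0$ such that $\Omega_X$ is a subbundle of a sum of copies of $\cO(a)$. We get a non-zero map $I_Z\to\cO_W(ak)$. Its kernel $I_{Z'}$ has $[Z']=[Z]+[W]$ and $m(Z')\le m(Z)+C(1+d(Z))d(W)$. Summing gives (b).

For (c), boundedness of $\Pic_0(X)$ makes Serre's vanishing and generation theorems uniform in $M$, and the Koszul complex carries them to linear sections. On a surface section $S$ we may thus assume that $H^1(K_S\otimes M)=0$ and that $K_S\otimes M(-d(Z))$ is globally generated. Since $Z\cap S$ has length $d(Z)$, this gives $H^1(I_{Z\cap S}\otimes K_S\otimes M)=0$. By Serre duality $\Ext^1_S=0$, and $\Hom=0$ is clear. In higher dimensions, induction shows that multiplication by a general linear form $\Ext^1(I_Z,M^{-1}(-k-1))\to\Ext^1(I_Z,M^{-1}(-k))$ is onto for all $k\ge0$. The source vanishes for $k\gg0$, so all these groups vanish.

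Finally, a variety of degree $w$ is cut out as a set by forms of degree $w$, for instance by cones. So a pure $Z$ lies in a divisor in $|\cO(d(Z))|$, and $M(-d(Z))$ has a section.
\end{proof}

In particular $m_0(\gamma)$ is well defined, and $|m_0(\gamma)|\le C(\deg\gamma)^2$.

The \emph{slope} of a pure sheaf $F$ of codimension $1$ is
\[
\nu(F):=\frac{\deg\big(\ch_2F-\frac12K_X\cdot\ch_1F\big)}{\deg\ch_1F}\,.
\]
Slope stability implies Gieseker stability, and Gieseker semistability implies slope semistability. (The term in $K_X$ is omitted in \cite{FT}. Our estimates hold with either definition.)

Suppose $F$ has class $v_n$. Let $F'\subset F$ be a non-zero subsheaf, let $D',D''$ be the divisors of $F',F/F'$, and write $\deg D'=hn'$ and $\deg D''=hn''$, so that $n'+n''=n$. Then
\begin{equation}\label{slope}
hn'\big(\nu(F')-\nu(F)\big)\ =\ \deg\ch_2F'+\tfrac12hnn'+\tfrac{n'}nd+O\big(\tfrac{n'n''}n\big).
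\end{equation}
Indeed the error is $-\frac12\deg(K_X(D'-n'H))=\frac12\deg(K_X(D''-n''H))$, which is $O(\min(n',n''))$ because $D',D''$ are effective. It vanishes on $\PP^N$.

The next two lemmas concern a pure sheaf $F$ of class $v_n$ with an exact sequence
\begin{equation}\label{near}
0\longrightarrow L\otimes I_{Z/D}\longrightarrow F\longrightarrow Q\longrightarrow0,
\end{equation}
where $L\in\Pic_0(X)$, $D\equiv nH$, and $Z\subset D$ and $Q$ have codimension $\ge2$ in $X$. Note that $\beta=[Z]-[Q]$ and $m=m(Z)-m(Q)$.

\begin{Lem}\label{stable}
If $n>2d(Z)+2d(Q)+C$ then $F$ is slope stable. On $\PP^N$ we may take $C=0$.
\end{Lem}

\begin{proof}
Take $F'\subset F$ with $n',n''>0$. Its intersection with $L\otimes I_{Z/D}$ is a subsheaf of $L\otimes\cO_{D'}(-D'')$ with the same divisor. The Hodge index theorem gives $\deg(D'D'')\ge hn'n''$, so
\[
\deg\ch_2F'\ \le\ -\deg\big(D'D''+\tfrac12D'^2\big)+d(Q)\ \le\ -\tfrac12hnn'-\tfrac12hn'n''+d(Q).
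\]
Thus \eqref{slope} is at most
\[
-\frac{hn'n''}n\left(\frac n2-\frac{d(Z)}{hn''}-\frac{d(Q)}{hn'}+O(1)\right).
\]
This is negative, since $hn'$ and $hn''$ are positive integers.
\end{proof}

\begin{Lem}\label{poles}
If $F$ is not a cokernel, there are $W,Z'$ with $0<d(W)\le d(Q)$ and
\begin{equation}\label{cost}
[Z']=\beta+[W],\qquad m\ \ge\ n\,d(W)+m(W)+m(Z').
\end{equation}
\end{Lem}

\begin{proof}
We may assume $L=\cO_X$. Embed $F$ and $\cO_D$ in the sheaf $\cK_D$ of total quotient rings of $D$, and write $F\cap\cO_D=I_{Z'/D}$. Then $Q':=F/I_{Z'/D}$ is a non-zero quotient of $Q$. It lies in $\cK_D/\cO_D$, so it is pure of codimension $2$ because $D$ is Cohen--Macaulay. Dualising $0\to\cO_D\to F+\cO_D\to Q'\to0$ gives an exact sequence
\[
\cO_D(D)\longrightarrow Q'^\dagger\longrightarrow\mathcal Ext^2(F+\cO_D,\cO_X).
\]
The last term has codimension $\ge3$ since $F+\cO_D$ is pure. Write the image of the first map as $\cO_W(D)$. By \eqref{dual} we have $[W]=[Q']$ and $n\,d(W)+m(W)\le-m(Q')=m-m(Z')$.
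\end{proof}

\section{From sheaves to pairs}\label{main}

Set
\[
\lambda\ :=\ 1+\|\beta\|+\max(m,0)/n.
\]
This section proves the following, which is the main step towards (ii).

\begin{Thm}\label{structure}
If $\lambda\le\epsilon n$, then every slope semistable sheaf $F$ of class $v_n$ fits into a sequence \eqref{near} with $d(Z)+d(Q)\le C\lambda$.
\end{Thm}

Note that $\lambda\le\epsilon n$ forces $n$ to be large. We will push $F$ forward to $\PP^{N-1}$ and study its Harder--Narasimhan (HN) slopes there. The Bogomolov inequality forces them to be widely spread, while the $\cO_X$-module structure limits their spread. The two bounds nearly coincide. This makes the middle of the HN filtration periodic, and we read off $L$ from it.

\subsection{Projection}
Choose $N$ general sections $s_1,\dots,s_N$ of $\cO(1)$. They cut out a reduced set $P$ of $h$ points, disjoint from the support of $F$. Blowing up $P$ gives
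\[
p\colon\widetilde X\longrightarrow\PP:=\PP^{N-1},\qquad p^*\cO(1)=\cO(H-E).
\]
The components $E_1,\dots,E_h$ of the exceptional divisor $E$ are sections of $p$. The fibres of $p$ are one-dimensional linear sections of $X$, and $E$ is ample on them. So $p$ is finite on the support of $F$, and $V:=p_*F$ is torsion-free of rank $r:=hn$.

The generic fibre $B$ of $p$ is a smooth curve over $\Bbbk(\PP)$, whose genus $g$ depends only on $(X,H)$. We use $s_1$ to identify $\cO_B(j)$ with $\cO_B(jP)$. The sheaf $\Phi:=F|_B$ has finite support away from $P$, so $\Phi(j)=\Phi$. We identify $\Phi$ with its space of sections, which is the generic stalk of $V$. A subspace $U\subset\Phi$ gives a saturated subsheaf $V_U\subset V$. A sub\emph{sheaf} $T\subset\Phi$ gives a saturated subsheaf $F_T\subset F$, with $p_*F_T=V_T$.

Let $x_1\le\dots\le x_r$ be the \emph{negatives} of the HN slopes of $V$, repeated according to rank, and let $\bar x$ be their mean. For $t\in\mathbb R$ let $V_t\subset V$ be the step of the HN filtration formed by the factors of slope $\ge-t$. Let $\Phi_t$ be its generic stalk, and put
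\[
f(t):=\dim\Phi_t=\#\{i:x_i\le t\},\qquad\Psi(t):=\deg V_t(t)=\sum\nolimits_i\max(t-x_i,0).
\]
Then $\Psi(t)$ is the largest degree of a subsheaf of $V(t)$.

Let $R_j\subset H^0(\cO_B(j))$ be the span of $H^0(\cO_X(j))$. Sections of $\cO_X(j)$ give maps $V\to V(j)$, so
\begin{equation}\label{mult}
R_j\Phi_t\ \subset\ \Phi_{t+j}.
\end{equation}
Fix $\zeta\in R_1$ with a pole at every point of $P$. By Serre vanishing and the Koszul complex we can fix an integer $c\geq1$, depending only on $(X,H)$, such that for $j\ge c$ we have $R_j=H^0(\cO_B(j))$ and $R^1p_*\cO(jE)=0$. We also require $q:=hc>6g$.

By Grothendieck--Riemann--Roch, $\ch(p_*F')=p_*(\ch(F')\tau)$ for any subquotient $F'$ of $F$, where $\tau=\operatorname{td}(X)\big((1-e^{-H})/H\big)^N$. Its linear term $-\frac12(K_X+NH)$ has degree $\sigma h:=1-g-\frac h2$. Hence
\begin{equation}\label{mean}
\bar x=\tfrac n2-\sigma+\tfrac dr,\qquad2\ch_2V=\tfrac13hn^3-\sigma hn^2-2m+O(n).
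\end{equation}
Also the usual slope is $\mu(p_*F')=\nu(F')+O(1)$ for pure $F'$. So for subsheaves $0\ne T\ne\Phi$ the semistability of $F$ gives
\begin{equation}\label{ss}
\mu(V_T)\le-\bar x+C,\qquad\mu(V/V_T)\ge-\bar x-C.
\end{equation}
Let $\delta\ge0$ be the sum of $\delta(G)$ over the HN factors $G$ of $V$. Then $\sum x_i^2=2\ch_2V+\delta$, so \eqref{mean} gives
\begin{equation}\label{var}
\sum(x_i-\bar x)^2\ =\ \tfrac1{12}hn^3-2m-nd+\delta+O(n)\ \ge\ \tfrac1{12}hn^3+\delta-C\lambda n.
\end{equation}

\subsection{Subspaces of slow growth}

\begin{Lem}\label{kneser}
Let $U\subset\Phi$ be a subspace with $\dim R_cU\le\dim U+q$. Then one of the following holds.
\begin{enumerate}
\item[(a)] We have $\dim R_cU=\dim U+q$. There is a globally generated sheaf $\cG$ of rank $1$ on $B$ with $H^1(\cG)=0$, and a map $\cG\to\Phi$, injective on torsion, which sends $H^0(\cG)$ isomorphically to $U$ and $H^0(\cG(j))$ onto $R_jU$ for all $j\ge c$.
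\item[(b)] One of the spaces $R_{4c}U$ and $\{u\in R_cU:R_{2c}u\subset R_cU\}$ is a subsheaf $T\subset\Phi$ with $|\dim T-\dim U|\le5q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\cK$ be the kernel of $U\otimes\cO_B\to\Phi$. Let $\cK'$ be the part of its HN filtration with slopes $>2g-2-q$. Put $\cK'':=\cK/\cK'$ and $\cG:=(U\otimes\cO_B)/\cK'$. These have the same rank $l$, and the vector bundle $\cK''$ is the kernel of $\cG\to\Phi$.

For $j\ge c$ we have $H^1(\cK'(j))=0=H^1(\cG(j))$, so $H^0(\cG(j))$ has image $R_jU$ in $\Phi$. Riemann--Roch gives
\begin{equation}\label{growth}
\dim R_cU-\dim U\ =\ lq+\big(h^0(\cG)-\dim U\big)-h^1(\cG)-h^0(\cK''(c)).
\end{equation}
Here $U\subset H^0(\cG)$. We have $h^1(\cG)\le gl$, because $\cG$ contains $\cO_B^{\oplus l}$ with torsion quotient. We have $h^0(\cK''(c))\le2gl$, because twisting down by $2g$ times a point of $P$ makes all slopes negative. So $l(q-3g)\le q$, and $l\le1$.

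Suppose that $l=0$ or $H^0(\cK''(3c))\ne0$. Then $H^1(\cK(4c))=0$, so $R_{4c}U$ is the whole image sheaf of $U\otimes\cO_B$. Its dimension is at most $h^0(\cG(c))+3q\le\dim U+4q+2g$, so (b) holds.

Otherwise $l=1$ and $H^0(\cG(3c))$ injects into $\Phi$. If $H^1(\cG)=0$ then \eqref{growth} gives (a). If not, let $T$ be the torsion of $\cG$, so that $\cG/T$ has degree $\le2g-2$. Then $T$ has codimension at most $q+g$ in $H^0(\cG(c))=R_cU$. If both $u$ and $\zeta^{2c}u$ lie in this space, then $u$ maps into $H^0((\cG/T)(-c))=0$. So $T$ is the second space in (b).
\end{proof}

Call $t$ \emph{exceptional} if $U=\Phi_t$ satisfies both the hypothesis of Lemma \ref{kneser} and (b). For all other $t$, \eqref{mult} gives
\begin{equation}\label{grow}
f(t+c)\ \ge\ \dim R_c\Phi_t\ \ge\ f(t)+q.
\end{equation}

\begin{Lem}\label{gaps}
If $5q<f(t)<r-5q$ then $t$ is not exceptional. Moreover $x_{i+1}-x_i\le C$ for all $i$.
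\end{Lem}

\begin{proof}
Let $t$ be exceptional, with $T$ as in (b). We claim that
\begin{equation}\label{close}
\deg V_T(t)\ \ge\ \Psi(t)-C.
\end{equation}
Put $U'=R_j\Phi_t$, where $j=4c$ in the first case of (b) and $j=c$ in the second. Then $V_{U'}/V_t$ has bounded rank and is generically a quotient of a sum of copies of $V_t(-j)$. So $\deg V_{U'}(t)\ge\Psi(t)-C$, which settles the first case. In the second case it follows that all subsheaves of $(V/V_{U'})(t)$ have degree $\le C$. Multiplication by sections of $\cO_X(2c)$ embeds $V_{U'}/V_T$ in a sum of copies of $(V/V_{U'})(2c)$. As its rank is bounded, $\deg(V_{U'}/V_T)(t)\le C$. This proves \eqref{close}.

There are now three possibilities.
\begin{itemize}
\item If $T=0$ then $f(t)\le5q$ and $\Psi(t)\le C$, so $t\le x_1+C$.
\item If $T=\Phi$ then $f(t)\ge r-5q$ and $\sum\max(x_i-t,0)\le C$, so $t\ge x_r-C$.
\item Otherwise we combine \eqref{close} with \eqref{ss} and $\Psi(t)\ge\max(0,\deg V(t))$. This gives $|t-\bar x|\le C$, and then $\Psi(t)\le Cn$.
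\end{itemize}
So the exceptional $t\in[x_1,x_r]$ lie in three intervals of bounded length. Every $t\in[x_i,x_{i+1}-c)$ is exceptional by \eqref{grow}, so $x_{i+1}-x_i\le C$. In particular $x_r-x_1\le Cn$.

The third possibility would give $\sum|x_i-\bar x|=2\Psi(\bar x)\le Cn$, and hence $\sum(x_i-\bar x)^2\le Cn^2$. This contradicts \eqref{var}.
\end{proof}

\subsection{Periodicity}
Applying Lemma \ref{gaps} and \eqref{grow} at $t=x_i$ gives $x_{i+q}\le x_i+c$ for $5q<i\le r-6q$. (If $f(x_i)\ge r-5q$ then $x_{i+q}=x_i$.) Define $(y_i)$ from $(x_i)$ by replacing the first $5q$ terms with $x_{5q+1}$ and the last $5q$ with $x_{r-5q}$. Then $\sum|x_i-y_i|\le C$, so the inequality \eqref{var} also holds for $(y_i)$. Moreover
\[
\eta_i:=c-(y_{i+q}-y_i)\ \ge\ 0\qquad\text{for }1\le i\le r-q.
\]

\begin{Lem}\label{periodic}
We have $x_{i+q}=x_i+c$ for $r/8\le i\le7r/8$.
\end{Lem}

\begin{proof}
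Split the indices into residue classes $a$ modulo $q$, of sizes $k_a=r/q+O(1)$. After omitting at most one term, any two classes can be matched so that matched terms $y_i$ differ by at most $c$. So each class has mean $\bar y+O(1)$, and
\begin{equation}\label{classes}
\sum(y_i-\bar y)^2\ =\ \sum_a\frac1{k_a}\sum_{\substack{u<u'\\u\equiv u'\equiv a}}(y_{u'}-y_u)^2+O(n).
\end{equation}
Here $0\le y_{u'}-y_u\le(u'-u)/h$. Since $\sum k_a=r$, equality throughout would give the value $\frac1{12}\sum c^2k_a^3+O(n)=\frac1{12}hn^3+O(n)$.

If $u\le i<u'$ lie in the class of $i$, the bound on $y_{u'}-y_u$ improves by $\eta_i$, so the bound on its square improves by at least $\eta_i(u'-u)/h$. For $r/10\le i\le9r/10$ the total saving in \eqref{classes} is at least $n^2\eta_i/C$. By \eqref{var} we get $\eta_i\le C\lambda/n<1/q!$ for these $i$, if $\epsilon$ is small.

In particular $x_{i+q}>x_i$ there. So HN factors meeting the range $r/9\le i\le8r/9$ have rank at most $q$, and $x_i\in\frac1{q!}\Z$ in that range. This forces $\eta_i=0$ for $r/8\le i\le7r/8$.
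\end{proof}

\begin{Lem}\label{RR}
There are a subsheaf $T\subset\Phi$, a line bundle $\cL$ on $B$ and a map $\cL\to\Phi/T$ with the following property. For every integer $t$ with $r/6\le f(t)\le5r/6$, we have $T\subset\Phi_t$, the bundle $\cL(t)$ is globally generated with $H^1=0$, and $H^0(\cL(t))$ maps isomorphically to $\Phi_t/T$.
\end{Lem}

\begin{proof}
By Lemma \ref{periodic}, $f(t+c)=f(t)+q$ whenever $r/8\le f(t)\le7r/8-1$, and there is an integer $t_0$ with $f(t_0)=r/7+O(1)$. It is not exceptional, so Lemma \ref{kneser}(a) gives $\cG$ with $H^0(\cG)\cong\Phi_{t_0}$. We show that $H^0(\cG(j))\cong\Phi_{t_0+j}$ in the required range.

For multiples $j$ of $c$ we use induction, for as long as $t=t_0+j$ has $f(t)\le7r/8-1$. The space $R_c\Phi_t$ lies in $\Phi_{t+c}$ and in the image of $H^0(\cG(j+c))$. Both $\Phi_{t+c}$ and $H^0(\cG(j+c))$ have dimension $f(t)+q$. By \eqref{grow} all three spaces are identified.

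For other $j\ge c$, we have $H^0(\cG(j))=R_j\Phi_{t_0}\subset\Phi_{t_0+j}$. Conversely take $u\in\Phi_{t_0+j}$, and let $j'$ be the next multiple of $c$. Both $u$ and $\zeta^{j'-j}u$ lie in $H^0(\cG(j'))$. Since $H^0(\cG(j'+c))$ injects into $\Phi$, this gives $u\in H^0(\cG(j))$.

Now let $T$ be the torsion of $\cG$ and $\cL:=(\cG/T)(-t_0)$.
\end{proof}

For these $t$ we therefore have
\begin{equation}\label{b}
f(t)=ht+b,\qquad b:=\dim T+\deg\cL+1-g.
\end{equation}

\subsection{Extending to $X$}
Let $t$ be an integer with $r/5\le f(t)\le4r/5$. Let $\cE'$ be the torsion-free quotient of $p^*V_t$ which restricts to $\cL(t)$ on $B$, and let $\cM$ be its double dual, a line bundle. Let
\[
\cE=\cM\otimes I_{\widetilde Z}
\]
be the largest subsheaf of $\cM$ which agrees with $\cE'$ away from $E$. The evaluation map $p^*V_t\to F/F_T$ factors through $\cE'$, because it does so on $B$, and $B$ contains the associated points of $F/F_T$. Since $F$ is supported away from $E$, we get maps $\cE(jE)\to F/F_T$ for all $j$.

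\begin{Lem}\label{extend}
\begin{enumerate}
\item[(a)] $\cM=L(tE)$ for a line bundle $L$ pulled back from $X$.
\item[(b)] $V_t/V_{t-1}$ is an HN factor of slope $-t$, and $\delta(V_t/V_{t-1})\ge2[\widetilde Z]\cdot E(H-E)^{N-3}$.
\item[(c)] $R^1p_*\cE$ is supported in codimension $\ge2$.
\end{enumerate}
\end{Lem}

\begin{proof}
No associated point of $\widetilde Z$ lies in $E$. So $\cE|_{E_i}$ is a subsheaf of $\cM|_{E_i}=:\cO_\PP(a_i)$, equal to it in codimension $1$. The map $V_t\to\cM|_{E_i}$ is non-zero, so $a_i\ge-t$.

Locally over $\PP$ the sheaf $\cE'$ is globally generated, and $\cE/\cE'$ is supported on $E$. So $R^1p_*\cE(jE)=0$ for $j\ge c$, and
\[
p_*\cE((c+1)E)\big/p_*\cE(cE)\ =\ \bigoplus\nolimits_i\cE|_{E_i}(-c-1).
\]
By Lemma \ref{RR} this maps to $V_{t+c+1}/V_{t+c}$, isomorphically at the generic point. The target has HN slopes $<-t-c$, so $a_i\le-t$. Thus all $a_i=-t$, which is (a).

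The map $V_t\to\bigoplus\cE|_{E_i}$ has kernel $V_{t-1}$, so
\[
V_t/V_{t-1}\ \subset\ \bigoplus\nolimits_i\cE|_{E_i}\ \subset\ \cO_\PP(-t)^{\oplus h}.
\]
The first sheaf has rank $h$ and slope $\ge-t$. So both inclusions are equalities in codimension $1$, and comparing $\ch_2$ gives (b).

It also follows that $p_*\cE(jE)\to p_*(\cE(jE)|_E)$ is onto in codimension $1$ for $j=0$. Multiplying by a section of $\cO_X(j)$ with no zeros on $P$ gives the same for all $j\ge0$. So in codimension $1$ the sheaf $R^1p_*\cE$ injects into $R^1p_*\cE(cE)=0$.
\end{proof}

By \eqref{b} and Lemma \ref{extend}(b), for $r/4\le i\le3r/4$ the number $x_i$ equals
\[
z_i:=\lceil(i-b)/h\rceil.
\]
We use this formula to define $z_i$ for all $1\le i\le r$.

\begin{Lem}\label{model}
We have $\sum|x_i-z_i|+\delta/n\le C\lambda$, and $\dim T+\deg\cL=0$.
\end{Lem}

\begin{proof}
Since $z_{i+q}=z_i+c$ and $\eta_i\ge0$, we have $z_i\le y_i\le\bar z-n/5$ for $i<r/4$. Likewise $z_i\ge y_i\ge\bar z+n/5$ for $i>3r/4$. Hence
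\[
\sum(y_i-\bar y)^2\ \le\ \sum(y_i-\bar z)^2\ \le\ \sum(z_i-\bar z)^2-\tfrac{2n}5\sum|y_i-z_i|.
\]
The calculation \eqref{classes} gives $\sum(z_i-\bar z)^2=\frac1{12}hn^3+O(n)$. So the first claim follows from \eqref{var}.

The sequence $z_i-(i-b)/h$ has period $h$ and average $(h-1)/2h$. Therefore
\[
\bar z\ =\ \frac{n+1}2-\frac bh+O\Big(\frac1n\Big)\ =\ \frac n2-\sigma-\frac{\dim T+\deg\cL}h+O\Big(\frac1n\Big).
\]
But $|\bar x-\bar z|\le C\lambda/n$. By \eqref{mean} the integer $\dim T+\deg\cL$ is $O(\epsilon)$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
There are $n/12+O(1)$ integers $t$ with $r/4\le f(t)\le r/3$. By Lemma \ref{model} we can choose one with $\delta(V_t/V_{t-1})\le C\lambda$. Take the corresponding $\cE,\widetilde Z,L$, and put $\xi:=c_1(L)$, $f:=f(t)$ and $f':=f-\dim T$. We estimate $\Psi(t)$ in two ways.

First, $t-z_i=\lfloor(f-i)/h\rfloor$, so Lemma \ref{model} gives
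\[
\Psi(t)\ \ge\ \frac{f(f-h)}{2h}-C\lambda.
\]
Second, $t\le\bar x-n/7$, so $\deg V_T(t)\le0$ by \eqref{ss}. Also $V_t/V_T$ is a subsheaf of $p_*\cE$ of full rank $f'$. The preimage of a general line in $\PP$ is the blow-up at $P$ of a smooth surface section $S\subset X$. Restricting to it, Lemma \ref{extend}(c) gives
\[
\Psi(t)\ \le\ \deg(p_*\cE)(t)\ =\ \chi(S,L(t))-f'-[\widetilde Z]\cdot(H-E)^{N-2}.
\]
Now $\chi(S,L(t))=\frac12\alpha^2+O(1)$, where $\alpha:=(\xi+tH)|_S-\frac12K_S$ has degree $f'+\frac h2$. So $\alpha^2=(f'+\frac h2)^2/h-|\xi-\frac12K_X|^2$, and
\[
\Psi(t)\ \le\ \frac{f'(f'-h)}{2h}-\frac14|\xi|^2-[\widetilde Z]\cdot(H-E)^{N-2}+C.
\]
Comparing the two estimates gives
\[
n\dim T+|\xi|^2+[\widetilde Z]\cdot(H-E)^{N-2}\ \le\ C\lambda.
\]
All three terms are non-negative. So $T=0$, and then $\deg\xi=\deg\cL=0$ by Lemma \ref{model}. Let $Z_0\subset X$ be the closure of $\widetilde Z\setminus E$. Since $H^{N-2}=(H-E)^{N-2}+E(H-E)^{N-3}$, Lemma \ref{extend}(b) and our choice of $t$ give $d(Z_0)\le C\lambda$.

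We now have a non-zero map $L\otimes I_{Z_0}\to F$ on $X$. Its image $F'$ is pure, so it equals $L\otimes I_{Z/D}$, where $D$ is the divisor of $F'$ and $Z:=Z_0\cap D$. Write $\deg D=hn'$ and $n''=n-n'$. By the Hodge index theorem,
\[
\deg\ch_2F'\ =\ \tfrac12\deg(\xi^2)-\tfrac12\deg\big((D-\xi)^2\big)-d(Z)\ \ge\ -\tfrac12hn'^2-C\lambda.
\]
So semistability and \eqref{slope} give $n'n''\le C\lambda\le C\epsilon n$. As $hn'>0$ and $hn''\geq0$ are integers with sum $hn$, this forces $n''=0$. Thus $D\equiv nH$, and $Q:=F/F'$ has codimension $\ge2$.

Comparing $\ch_2$ gives $n\,\xi H=[Z]-[Q]-\beta$. Taking degrees, $d(Q)=d(Z)-d\le C\lambda$. So the integer $\|\xi H\|$ is at most $C\lambda/n<1$, and it vanishes. Therefore $\deg(\xi^2)=0$, and $\xi\equiv0$ by the Hodge index theorem.
\end{proof}

\section{A vanishing theorem}

To compare scheme structures we will need $\Ext^2(I_Z,\cO(-D))=0$. For fixed $v$ and $n\gg0$ this is Serre vanishing. To reach the ranges of Theorems \ref{one} and \ref{two} we show that its failure leads to the same inequality \eqref{cost}.

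\begin{Prop}\label{vanish}
Suppose $\lambda\le\epsilon n$. Let $Z\in I(X,v)$, and let $M$ be a line bundle of class $nH$ or $nH-K_X$. If $\Ext^2(I_Z,M^{-1})\ne0$, there are $W,Z'$ with $0<d(W)\le C\lambda$ and
\[
[Z']=\beta+[W],\qquad m\ \ge\ \deg\big(c_1(M)[W]\big)+m(W)+m(Z').
\]
\end{Prop}

\begin{proof}
Fix a non-zero class $\phi$ in this group and put $j:=\lfloor n/4\rfloor$. Let $Y$ be $X$ or a general linear section of dimension $\ge2$. We also allow generic sections, defined over a function field. Write $I:=I_Z|_Y$ and
\[
\Ann_Y:=\big\{u\in H^0(\cO_Y(j))\ :\ u\,\phi|_Y=0\text{ in }\Ext_Y^2(I,M^{-1}(j))\big\}.
\]

\emph{Step 1: localising $\phi$.} Suppose a subspace $\fa\subset\Ann_Y$ has base locus of codimension $\ge2$. Put $J:=\fa I$ and $G:=I/J$. The Koszul complex
\[
\Lambda^3\fa\otimes I(-3j)\longrightarrow\Lambda^2\fa\otimes I(-2j)\longrightarrow\fa\otimes I(-j)\longrightarrow J\longrightarrow0
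\]
is exact at $J$, and its other homology has codimension $\ge2$. Sheaves of codimension $\geq2$ have no $\Hom$ or $\Ext^1$ to a line bundle. So by Lemma \ref{basic}(c) the kernel $K$ of the map to $J$ satisfies $\Hom(K,M^{-1}(j))=0=\Ext^1(K,M^{-1})$. Therefore
\[
\Ext^1(J,M^{-1}(j))=0,\qquad\Ext^2(J,M^{-1})\ \subset\ \Ext^2(\fa\otimes I(-j),M^{-1}).
\]
By the second statement $\phi|_Y$ vanishes on $J$, so it lifts to $\psi\in\Ext^2(G,M^{-1})=H^0(G^\dagger\otimes M^{-1})$. This section generates a subsheaf $\cO_W\subset G^\dagger\otimes M^{-1}$, where $W\subset Y$ is empty or pure of codimension $2$. By the first statement $u\,\phi|_Y=0$ if and only if $u\psi=0$. If $\dim Y\ge3$, the construction commutes with restriction to a general hyperplane section $Y'\subset Y$. Thus
\begin{equation}\label{ann}
\Ann_Y=H^0(I_W(j)),\qquad\Ann_{Y'}=H^0(I_{W\cap Y'}(j)),
\end{equation}
and similarly for further sections of dimension $\ge2$.

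\emph{Step 2: threefolds.} Suppose $\dim Y=3$ and put $A:=K_Y\otimes M(-j)$. We have $H^1(A)=0$, and $H^2(I\otimes A)=0$ by Lemma \ref{basic}(c). So $H^1(A|_{Z\cap Y})=0$, and by Serre duality
\[
\operatorname{codim}\Ann_Y\ \le\ h^1(I\otimes A)\ \le\ h^0(A|_{Z\cap Y})\ =\ \chi(A|_{Z\cap Y})\ =\ m+O(nd)\ \le\ C\lambda n.
\]
By Lemma \ref{basic}(d), the base scheme of $\Ann_Y$ has dimension $\le1$, with one-dimensional part of degree $\le C\lambda$. In particular Step 1 applies to $Y$.

\emph{Step 3: the base locus of $\Ann_X$ has codimension $\ge2$.} We may assume $N\ge4$. Let $\mathcal S\subset X\times|H|^{N-2}$ be the universal intersection of $N-2$ hyperplanes. Forgetting the $i$th hyperplane gives a projective bundle $\mathcal S\to\mathcal Y_i$ over a universal threefold section. Let $S$ and $Y_i$ be the generic members of these families, and let $W_i\subset Y_i$ be given by Steps 1 and 2.

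The finite scheme $W_i\cap S$ has length $\le C\lambda\le j$, so it is cut out by forms of degree $j$. By \eqref{ann} it is the base scheme $\Sigma$ of $\Ann_S$, which does not depend on $i$. So the closure of $\Sigma$ in $\mathcal S$ is, as a set, a union of fibres of $\mathcal S\to\mathcal Y_i$ for every $i$. A fibre of $\mathcal S\to X$ is a product of $N-2$ projective spaces, whose factors are these fibres. So the closure of $\Sigma$ is the preimage of a closed set $\Gamma\subset X$, which is empty or of pure codimension $2$.

Let $\Gamma_a$ be the components of $\Gamma$, and $k_a$ the multiplicity of $\Sigma$ along $\Gamma_a\cap S$. Then $\sum k_a\deg\Gamma_a\le j$. Consider the products $u=u_0\prod u_a^{k_a}$ of degree $j$, where $u_a$ is a form of degree $\deg\Gamma_a$ vanishing on $\Gamma_a$ and $u_0$ is arbitrary. Their common zero set is $\Gamma$. They vanish on $\Sigma$, the generic hyperplane section of the pure curve $W_1$, and hence on $W_1$. So $u\,\phi|_{Y_1}=0$ by \eqref{ann}.

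To conclude that $u\phi=0$ we remove one hyperplane at a time. Suppose $\dim Y\ge4$, and that $\phi'\in\Ext^2_Y(I,M^{-1}(j))$ vanishes on the generic, and hence on a general, hyperplane section. Then $\phi'=s\phi''$ for a general linear form $s$. For a general hyperplane section $Y'$ we get $s\,\phi''|_{Y'}=0$. Lemma \ref{basic}(c) on $Y'\cap\{s=0\}$ then gives $\phi''|_{Y'}=0$. Repeating, $\phi'$ is a multiple of a class in $\Ext^2_Y(I,M^{-1}(j-k))$ for every $k\geq0$. This group vanishes for $k\gg0$, so $\phi'=0$.

\emph{Step 4: the inequality.} Step 1 now applies to $X$. The resulting $W$ is non-empty since $\phi\ne0$, and $d(W)\le C\lambda$ by \eqref{ann} and Step 2. Dualising $\cO_W\otimes M\subset G^\dagger$ gives a map
\[
I_Z\longrightarrow G\longrightarrow G^{\dagger\dagger}\longrightarrow\cO_W^\dagger\otimes M^{-1}
\]
which is onto in codimension $2$. By \eqref{dual} its kernel $I_{Z'}$ has $[Z']=\beta+[W]$ and $m(Z')\le m-m(W)-\deg(c_1(M)[W])$.
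\end{proof}

\section{Proof of the main theorems}\label{proofs}

We return to the original polarisation and to integral $n$.

\begin{Prop}\label{iso}
Suppose {\rm(i)} and {\rm(ii)} hold, and that $\Ext^{\le2}(I_Z,M^{-1})=0$ for all $Z\in I(X,v)$ and all line bundles $M\equiv nH$. Then {\rm(iii)} holds.
\end{Prop}

\begin{proof}
The universal pair and a Poincar\'e bundle give a flat family of cokernels. By (i) it defines a morphism $\Theta\colon\js_n(v)\times\Pic_0(X)\to M_{X,H}(v_n)$, which is surjective by (ii). It is enough to show that $\Theta$ is smooth, and injective on points with values in local Artin $\Bbbk$-algebras $A$ with residue field $\Bbbk$. Such a point gives a sequence of $A$-flat sheaves
\[
0\longrightarrow\cP_A\longrightarrow I_A\longrightarrow F_A\longrightarrow0,\qquad\cP_A=L_A(-D_A),\quad I_A=L_A\otimes I_{Z_A}.
\]
We drop the subscript to denote closed fibres.

Suppose a second point has an isomorphic cokernel. Filtering by the maximal ideal of $A$ shows that $\Ext^{\le1}$ vanishes from either of $I_A,I'_A$ to either of $\cP_A,\cP'_A$. So the isomorphism lifts to an isomorphism $I_A\cong I'_A$ taking $\cP_A$ to $\cP'_A$. This extends across codimension $2$ to $L_A\cong L'_A$. Hence the two points agree.

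Now let $A'\to A$ be a small extension and $F_{A'}$ a flat lift of $F_A$. Choose a surjection $\cV_A\to I_A$, where $\cV$ is a sum of copies of $\cO(-a)$ and $a$ is so large that $H^1(F(a))=0=H^1(\cP(a))$. The induced surjection to $F_A$ lifts to $\cV_{A'}\to F_{A'}$, with flat kernel $K_{A'}$. Then $\cP_A$ is a flat quotient of $K_A$. By the obstruction theory of Quot schemes \cite[Section 2.2]{HL}, the obstruction to lifting it to a flat quotient $\cP_{A'}$ of $K_{A'}$ lies in
\[
\Ext^1\big(\ker(\cV\to I),\cP\big)\ \subset\ \Ext^2(I,\cP)\ =\ 0.
\]
So $\cP_{A'}$ exists. Pushing out gives a flat extension $I_{A'}$ of $F_{A'}$ by $\cP_{A'}$ which lifts $I_A$.

Away from $Z$ the sheaf $I_{A'}$ is invertible, so equal to $L_{A'}:=\det I_{A'}$. This identification extends across codimension $2$ to a map $I_{A'}\to L_{A'}$. Both this map and $\cP_{A'}\to L_{A'}$ are injective on the closed fibre, so they are injective with flat cokernels. They define the required lift $Z_{A'}\subset D_{A'}$.
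\end{proof}

\begin{Prop}\label{fail}
Suppose $\lambda\le\epsilon n$ and one of {\rm(i)--(iii)} fails. Then there is an effective class $\gamma$, with $\beta+\gamma$ effective and $0<\deg\gamma\le C\lambda$, such that
\[
m\ \ge\ n\deg\gamma+m_0(\gamma)+m_0(\beta+\gamma).
\]
\end{Prop}

\begin{proof}
Statement (i) holds by Lemma \ref{stable}. If (ii) fails, apply Theorem \ref{structure} and Lemma \ref{poles}. If only (iii) fails, then some $\Ext^2(I_Z,M^{-1})$ is non-zero by Proposition \ref{iso} and Lemma \ref{basic}(c), and we apply Proposition \ref{vanish}. In both cases take $\gamma=[W]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $n\ge C'(1+\|\beta\|^2+|m|)$. By taking $C'$ large we can make $\lambda/n$ as small as we like. If one of (i)--(iii) fails, then Proposition \ref{fail} and Lemma \ref{basic}(a) give an integer $1\le w\le C\lambda$ with
\[
m\ \ge\ nw-C(w^2+d^2)\ \ge\ \tfrac n2-C\|\beta\|^2.
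\]
This is impossible for large $C'$.

Send $(Z\subset D)$ to $(Z,L')\in I(X,v)\times\Pic_0(X)$, where $L':=\cO(D)(-n)$. The scheme $\js_n(v)$ represents lines in $H^0(I_Z\otimes L'(n))$. By base change it is a $\PP^{\chi(v(n))-1}$-bundle as soon as the higher cohomology of all the sheaves $I_Z\otimes L'(n)$ vanishes. This holds for $n\gg0$.

When $N=3$ these cohomology groups are dual to $\Ext^{\le2}(I_Z,M^{-1})$ with $M\equiv nH-K_X$. They vanish by Lemma \ref{basic}(c), Proposition \ref{vanish} and the inequality above, in which $nw$ becomes $(n-C)w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $n\ge C'(1+d)$ with $C'$ large, and suppose $m<m_n(\beta)$. Taking $\gamma$ of degree $e$ in the definition of $m_n(\beta)$, Lemma \ref{basic}(b) gives
\[
m\ \le\ ne+C(1+d)^2.
\]
So $\lambda\le C(1+d)\le\epsilon n$. If one of (i)--(iii) fails, take $\gamma$ from Proposition \ref{fail}. Since $m<m_n(\beta)$ we must have $\deg\gamma\ge d+e+1$. Then $m\ge ne+n(1+d)-C(1+d)^2$, which is a contradiction for large $C'$.

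For the converse, take $\gamma$ attaining $m_n(\beta)$. Choose $W,Z$, pure of codimension $2$, attaining $m_0(\gamma)$ and $m_0(\beta+\gamma)$. The complex
\[
\mathbb D:=\tau_{\le1}R\mathcal Hom(I_W,\cO(-n))
\]
has cohomology sheaves $\cO(-n)$ and $\cO_W^\dagger(-n)$ in degrees $0$ and $1$. Put $a=\lfloor n/2\rfloor$. By Lemma \ref{basic}(c) there are non-zero sections of $I_W(a)$ and $I_Z(n-a)$. They give a composition $\mathbb D\to\cO(a-n)\to I_Z$ which is injective on $\mathcal H^0$. Its cone is a sheaf $F$, with
\[
0\longrightarrow I_{Z/D}\longrightarrow F\longrightarrow\cO_W^\dagger(-n)\longrightarrow0
\]
for some $D\in|\cO(n)|$. By \eqref{dual} it has class $v_n$ for some $v$ with the given $\beta$ and with $m=m_n(\beta)$.

The sequence shows that the associated points of $F$ have codimension $\le2$. At a point of codimension $2$, both $I_W$ and $I_Z$ have projective dimension $\le1$, and hence so does the cone $F$. So $F$ is pure. It is slope stable by Lemma \ref{stable}.

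A cokernel has a non-split extension by some line bundle $\cP\equiv-nH$. But for any such $\cP$ we have an exact sequence
\[
\Hom(\mathbb D,\cP)\longrightarrow\Ext^1(F,\cP)\longrightarrow\Ext^1(I_Z,\cP)=0.
\]
A map $\mathbb D\to\cP$ is determined by its restriction to $\mathcal H^0(\mathbb D)$, since $\mathcal H^1(\mathbb D)$ has codimension $2$. This restriction is a section of $\cP(n)$, which by biduality vanishes at the generic points of $W$. As $\cP(n)$ is numerically trivial, the section is zero. So $\Ext^1(F,\cP)=0$, and $F$ is not a cokernel.

When $N=3$, a subsheaf of $F$ of colength $k$ has $m=m_n(\beta)+k$. It is still slope stable, and its groups $\Ext^1(\,\cdot\,,\cP)$ still vanish.
\end{proof}

\section{Projective space}

We prove Theorem \ref{three}. The section of any $Z\in I(X,v)$ by a general $\PP^3$ has Hilbert polynomial $dt+m+2d$. By \eqref{genus} we have $\rho\ge d$. The Gotzmann number of this polynomial is $\rho$, so the ideal sheaf of the section is $\rho$-regular \cite{Go}.

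\subsection{Sufficiency}
Assume \eqref{PN}, so that also $n\ge d+3$. Lemma \ref{stable} gives (i). On $\PP^3$, regularity and Serre duality give $\Ext^{\le2}(I_Z,\cO(-k))=0$ for all $k\ge\rho+3$. This passes to $\PP^N$ by the induction used in Lemma \ref{basic}(c). So by Proposition \ref{iso} it remains to prove (ii).

Project a slope semistable $F$ as in Section \ref{main}. Now $h=1$, and it is convenient to number the negated slopes as $x_0\le\dots\le x_{n-1}$. If $x_{i+1}>x_i+1$, then $\Phi_{x_i}$ is preserved by $R_1$, so it is a subsheaf and destabilises $F$. Hence $u_i:=x_i-i$ is non-increasing. Grothendieck--Riemann--Roch and the Bogomolov inequality give
\begin{equation}\label{PNnum}
\sum u_i=d,\qquad\sum x_i^2\ \ge\ \sum i^2-2m-d.
\end{equation}
Call the set of indices of an HN factor a \emph{block}. Within a block $u_i$ drops by $1$ at each step, and its sum is an integer. So a block on which $u_i$ is always positive has average at least $1$.

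Suppose $u_{n-1}\le-1$. The partial sums $S_k:=u_0+\dots+u_k$ are concave in $k$, and $S_{n-2}\ge d+1$. We claim $S_d\ge d+1$. If $u_{d+1}\le0$ then $S_d\ge S_{n-2}$. If $u_{d+1}>0$ then either $u_d>1$, or $\{0,\dots,d\}$ is a union of positive blocks. The claim follows in each case.

By concavity the $S_k$ are at least the partial sums of $(1,\dots,1,0,\dots,0,-1)$, with $d+1$ ones, and the totals agree. The corresponding sequence $x^*=(1,2,\dots,d+1,d+1,\dots,n-2,n-2)$ is non-decreasing. Summing $\sum(x_i^*-x_i)(x_i^*+x_i)$ by parts therefore gives
\[
\sum x_i^2\ \le\ \sum(x_i^*)^2\ =\ \sum i^2+(d+1)^2-2n+3.
\]
With \eqref{PNnum} this says $\rho\ge n-2$, contradicting \eqref{PN}.

So $u_{n-1}>-1$. Suppose the last block has size $l\ge2$. Then all earlier blocks are positive, and the sum over the last block is at least $\frac12l(l-3)+1\ge l-2$. This gives $d\ge n-2$, which is false. So the last HN factor has rank $1$ and $x_{n-1}\ge n-1$. In particular there is a non-zero map $V\to\cO_\PP(1-n)$.

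Let $D$ be the divisor of $F$. The relative dualising sheaf of $D\to\PP$ is $\cO_D(n-1)$, so we get a non-zero map $F\to\cO_D$. Its image lies in $\cO_{D'}(-D'')$, where $D'$ is the divisor of the image and $D=D'+D''$. Semistability gives $\deg D''\le2d/n<1$. So $D''=0$, and $F\subset\cO_D$ is a cokernel.

\subsection{Necessity}
Let $N=3$ and $n\ge4$. If $n\le2d$, let $Z$ be the union of a curve of degree $d$ and $\rho-d$ further points in a plane $\Pi$, and take $D\supset\Pi$. The quotient $I_{Z/D}\to I_{Z/\Pi}$ has
\[
\nu(I_{Z/\Pi})-\nu(I_{Z/D})=(n-1)\big(\tfrac12-\tfrac dn\big)\le0,
\]
so (i) fails.

If $2d<n\le\rho+2$, then $n\ge d+3$ because $n\ge4$. Take a plane curve $Z$ of degree $d+1$ and a disjoint line $W$. The ideal sheaf of $Z\cup W$ is generated in degree $d+2<n$. By Bertini's theorem, a general element of $H^0(I_{Z\cup W}(n))=\Hom(\mathbb D,I_Z)$ defines an integral surface. The cone $F$ is pure of rank $1$ on this surface, so it is slope stable. It has $\rho=n-2$. Since $\Ext^1(I_Z,\cO(-n))=H^1(\cO_Z(n-4))^*=0$, the proof of Theorem \ref{two} shows that neither $F$ nor its subsheaves of finite colength are cokernels. So (ii) fails whenever $\rho\ge n-2$. \qed

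\section{Relationship to earlier work}\label{related}

The formulation of Theorem \ref{one} comes from \cite[Theorem 1]{FT}, which proves it for $n\gg0$ on complex threefolds satisfying a case of the conjecture of \cite{BMT}. The spaces $\js_n(v)$ were studied on Calabi--Yau threefolds in \cite{GST}. Proposition \ref{iso} follows the plan of \cite{FT} in recovering a pair by deforming an extension. We use Quot schemes for this because $\Pic_0(X)$ need not be smooth in characteristic $p$.

Toda \cite{To} and Feyzbakhsh \cite{F} obtained wall-crossing formulae in explicit ranges of Chern characters on Calabi--Yau threefolds, also assuming the conjecture of \cite{BMT}. Their walls decompose a sheaf into a twisted ideal sheaf and the dual of a stable pair. Theorem \ref{structure} is a counterpart of this in all dimensions, and the sheaves showing sharpness in Theorem \ref{two} are modelled on those walls.

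Li, Liu, Perry and Zhao \cite{LLPZ} have since proved a corrected form of the conjecture in characteristic $0$, in every dimension $\ge3$, and applied it to threefolds. Rekuski \cite{Re} proved an asymptotic form on complex threefolds. When $K_X$ is proportional to $H$ he verifies the weak hypothesis of \cite[Section 3.1]{FT2}, which is noted in \cite{FT} to be enough for their theorem. These inequalities may well give another route to Theorem \ref{structure} in characteristic $0$. We do not use them, nor any stability condition on the derived category.

Studying a pure sheaf through the HN filtration of its projection goes back to Simpson's boundedness argument \cite{Si}. Lemma \ref{kneser} is in the spirit of the linear versions of Kneser's, Vosper's and Freiman's theorems \cite{HLX,BSZ,BCZ}; in the last of these, Riemann--Roch spaces play the role of arithmetic progressions. Locating a subvariety in the base locus of an annihilator, as in Proposition \ref{vanish}, is a method familiar from Noether--Lefschetz theory \cite{Gr}.

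\begin{thebibliography}{LLPZ}

\bibitem[BCZ]{BCZ} C.~Bachoc, A.~Couvreur and G.~Z\'emor, \emph{Towards a function field version of Freiman's theorem}, arXiv:1709.00087.

\bibitem[BSZ]{BSZ} C.~Bachoc, O.~Serra and G.~Z\'emor, \emph{An analogue of Vosper's theorem for extension fields}, arXiv:1501.00602.

\bibitem[BMT]{BMT} A.~Bayer, E.~Macr\`i and Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. \textbf{23} (2014).

\bibitem[F]{F} S.~Feyzbakhsh, \emph{Explicit formulae for rank zero DT invariants and the OSV conjecture}, arXiv:2203.10617.

\bibitem[FT]{FT} S.~Feyzbakhsh and R.\,P.~Thomas, \emph{Curve counting and S-duality}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Article 15.

\bibitem[FT2]{FT2} S.~Feyzbakhsh and R.\,P.~Thomas, \emph{Rank $r$ DT theory from rank $0$}, arXiv:2103.02915.

\bibitem[GST]{GST} A.~Gholampour, A.~Sheshmani and R.\,P.~Thomas, \emph{Counting curves on surfaces in Calabi--Yau 3-folds}, Math. Ann. \textbf{360} (2014).

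\bibitem[Go]{Go} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978).

\bibitem[Gr]{Gr} M.~Green, \emph{Components of maximal dimension in the Noether--Lefschetz locus}, J. Differential Geom. \textbf{29} (1989).

\bibitem[HLX]{HLX} X.-D.~Hou, K.\,H.~Leung and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002).

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005.

\bibitem[La1]{La1} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004).

\bibitem[La2]{La2} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004).

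\bibitem[LLPZ]{LLPZ} C.~Li, Z.~Liu, A.~Perry and X.~Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[MR]{MR} V.\,B.~Mehta and A.~Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, in: Algebraic geometry---open problems, Lecture Notes in Math. \textbf{997}, Springer, 1983.

\bibitem[Re]{Re} N.~Rekuski, \emph{An asymptotic $\Gamma$-BMT inequality}, arXiv:2610.31399.

\bibitem[Si]{Si} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994).

\bibitem[To]{To} Y.~Toda, \emph{Bogomolov--Gieseker type inequality and counting invariants}, J. Topol. \textbf{6} (2013).

\end{thebibliography}

\end{document}
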